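\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notadef}[theorem]{Notation and Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\N{\mathcal{N}}
\def\bZ{\mathbb{Z}}
\def\bF{\mathbb{F}}
\def\bC{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}

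\title[The unit group of the Burnside ring]{On the unit group of the Burnside ring as a biset functor for supersolvable and metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit basis of the unit group $B^\times(G)$ of the Burnside ring when $G$ has a normal subgroup of odd index whose commutator subgroup is nilpotent. This covers all supersolvable groups and all metabelian groups. Over this class we determine the composition factors of the biset functor $B^\times$, with their multiplicities, and we describe its subfunctors. In contrast with the cases known before, the multiplicities are unbounded and the lattice of subfunctors is not distributive. We also show that $B^\times$ has uncountably many subfunctors over a class of groups of order dividing $3\cdot 2^n$, $n\geq 0$. This answers a question of Barsotti in the negative.
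\end{abstract}
\maketitle

\section{Introduction}

The units of the Burnside ring of a finite group $G$ form an elementary abelian $2$-group $B^\times(G)$. There is an algorithm for its rank, due to Boltje and Pfeiffer \cite{BP}, and a presentation of its dual, due to Bouc \cite{B3}, but no general formula is known. Matsuda \cite{Ma} treated abelian and dihedral groups. Yoshida \cite{Yo} decomposed $B^\times(G)$ along the $2$-perfect subgroups of $G$ and applied this to groups with abelian Sylow $2$-subgroups. After work of Yal\c{c}{\i}n \cite{Ya}, Bouc \cite{B2} found a basis for $2$-groups and determined the structure of $B^\times$ as a biset functor on $p$-groups.

The closest earlier work is that of Barsotti \cite{Ba}. It concerns the class $\C'$ of groups having a normal subgroup of odd index with an abelian subgroup of index at most $2$. Barsotti gives a basis of $B^\times(G)$ for $G\in\C'$. He shows that the composition factors of $B^\times$ over $\C'$ are the functors $S_{G,\bF_2}$ with $G$ residual, each occurring once, and that the subfunctors correspond to the closed sets of residual groups. He proposes a theory for all solvable groups as the long-term aim.

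We work with the class $\N$ of groups having a normal subgroup of odd index whose commutator subgroup is nilpotent. It is closed under subquotients, and it contains $\C'$ and all nilpotent, supersolvable and metabelian groups. Theorem~\ref{basis} gives a basis of $B^\times(G)$ for $G\in\N$, indexed by components of graphs on the real characters of certain $2$-groups. Theorem~\ref{compFactors} computes the multiplicity of every simple functor $S_{G,U}$ with $G\in\N$ in $B^\times$. It vanishes unless $G$ satisfies three elementary conditions (Definition~\ref{reduced}), and it is then the multiplicity of $U$ in an explicit permutation module for $\Out(G)$. Theorem~\ref{lattice} describes the subfunctors of $B^\times$ over $\N$.

These results show that the structure theorems of \cite{Ba} cannot be carried over unchanged to solvable groups. Already for groups that are both supersolvable and metabelian, the multiplicities are unbounded, non-trivial modules $U$ and non-residual groups occur, and the lattice of subfunctors is not distributive (Examples~\ref{big} and~\ref{others}). Barsotti also asked whether his sufficient condition for $B^\times$ to have uncountably many subfunctors is necessary \cite[Question 7.7]{Ba}. Theorem~\ref{uncountable} shows that it is not. We do not obtain a basis for arbitrary solvable groups; Remark~\ref{limit} shows where the method stops.

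\section{Preliminaries}

All groups are finite and $k=\bF_2$. Biset functors take values in finite-dimensional $k$-spaces, and our reference for them is \cite{B1}. A full subcategory of the biset category is \emph{replete} if its objects are closed under subquotients.

\subsection{Composition factors}
For $L\leq G\times H$ let $[L]$ be the transitive $(G,H)$-biset $(G\times H)/L$. Let $p_1(L),p_2(L)$ be the projections of $L$, and $k_1(L),k_2(L)$ its intersections with the two factors. Then $[L]$ is the composite of restriction to $p_2(L)$, deflation by $k_2(L)$, an isomorphism, inflation to $p_1(L)$, and induction.

Let $E_G=kB(G,G)$. The $[L]$ for which $L$ is not the graph of an automorphism span an ideal $I_G$. These are the transitive bisets that factor through a proper subquotient of $G$, and $E_G/I_G\cong k\Out(G)$. The simple functors $S_{G,U}$ are indexed by groups $G$ and simple $k\Out(G)$-modules $U$. The value at $G$ of a simple functor is zero or a simple $E_G$-module, and this simple module is killed by $I_G$ exactly for the functors $S_{G,U}$ \cite[Chapter 4]{B1}. So the multiplicity $[F:S_{G,U}]$, in the sense of \cite{We} and \cite[\S 2.2]{Ba}, is the multiplicity of $U$ in the $E_G$-module $F(G)$. It is the same over every replete subcategory containing $G$.

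\begin{lemma}\label{multLemma}
Suppose $\iota\in E_G$ acts on $F(G)$ as an idempotent commuting with $\Out(G)$, and $1-\iota\in I_G$. If $\iota I_G\iota$ acts nilpotently on $F(G)$, then $[F:S_{G,U}]=[\iota F(G):U]$ for all $U$.
\end{lemma}

\begin{proof}
Let $S$ be a composition factor of the $E_G$-module $F(G)$. If $I_GS=0$, then $\iota S=S$. If $I_GS=S$ and $\iota S\neq0$, then $S=E_G\iota S$, so $\iota S=\iota I_G\iota S$, which contradicts nilpotence. Now apply $\iota$ to a composition series of $F(G)$.
\end{proof}

\subsection{The functor $B^\times$}
We write $B^\times(G)$ additively and identify a unit with the $k$-valued function $u$ on subgroups for which its mark at $H$ is $(-1)^{u(H)}$. By Yoshida's criterion \cite[Proposition 6.5]{Yo}, a conjugation-invariant function $u$ is a unit if and only if, for every $H\leq G$, the map
\[N_G(H)/H\to k,\qquad xH\mapsto u(\langle H,x\rangle)+u(H)\]
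is a homomorphism. In particular $u(H)=u(S)$ if $H\unlhd S$ has odd prime index.

Extend $u$ linearly to $\bZ_{(2)}B(G)$ by $u([G/H])=u(H)$. The action of a biset on $B^\times$ is then the transpose of the action of the opposite biset on $B$ \cite[Proposition 7.2]{B2}. Explicitly, $\Res u(H)=u(H)$, $\Def^G_{G/N}u(H/N)=u(H)$, $\Inf_{G/N}^Gu(H)=u(HN/N)$, and (tensor) induction is
\[\Ind_S^Gu(H)=\sum_{x\in[H\backslash G/S]}u(H^x\cap S).\]
The ring $\bZ_{(2)}B(G)$ acts through $E_G$ by $(a\cdot u)(b)=u(ab)$, so that $[G/H]$ acts as $\Ind_H^G\Res_H^G$.

\subsection{The case of $2$-groups}
Let $P$ be a $2$-group. For a virtual character $\rho$ of $P$, put
\[\beta_\rho(R)=\langle\rho_R,1\rangle\bmod 2\qquad(R\leq P).\]
This is tom Dieck's construction \cite{tD}. It is additive and commutes with bisets, and Galois conjugate characters give the same function. In particular
\begin{equation}\label{cancel}
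\beta_{\eta+\bar\eta}=0\quad\text{for every virtual character }\eta.
\end{equation}
Call a character \emph{orthogonal} if it is afforded by a real representation. Let $\Omega(P)$ be the set of Galois classes $[\psi]$ of orthogonal irreducible characters. The next result restates Bouc's theorem. The spanning statement goes back to Tornehave (see \cite{Ya}).

\begin{theorem}\label{twoGroups}
The $\beta_\psi$ with $[\psi]\in\Omega(P)$ form a basis of $B^\times(P)$.
\end{theorem}

\begin{proof}
If $\psi$ is afforded by a real module $W$, the map in Yoshida's criterion is the sign of the determinant on $W^H$, so $\beta_\psi$ is a unit. By \cite[Theorem 8.5]{B2}, the rank of $B^\times(P)$ is the number of irreducible rational representations whose type is trivial, of order $2$, or dihedral. These are the ones with a real field as commuting algebra, and their characters are the sums over the classes in $\Omega(P)$. By the Ritter--Segal theorem each such sum is the character of some $b_\omega\in B(P)$. Since $\beta_\psi(b_\omega)=1$ exactly when $\psi\in\omega$, the $\beta_\psi$ are independent.
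\end{proof}

A \emph{sign character} is a linear character $\varepsilon$ with $\varepsilon^2=1$. It is a virtual permutation character, so it acts on $B^\times(P)$, by $\varepsilon\beta_\rho=\beta_{\varepsilon\rho}$. Let $P\to A$ be a homomorphism to an abelian $2$-group, and let $a\in\bZ_{(2)}B(A)$ have character $\sum c_\lambda\lambda$. Every $u\in B^\times(P)$ is $\beta_\rho$ with $\rho$ real, so by \eqref{cancel} the pullback of $a$ acts by
\begin{equation}\label{signs}
a\cdot u=\sum_{\lambda^2=1}c_\lambda\,\lambda u .
\end{equation}
Taking $a=[P/D]$, we find:
\begin{equation}\label{fixed}
\text{if $P/D$ is cyclic and $\Res^P_Du=0$, then every sign character of $P/D$ fixes $u$.}
\end{equation}

\section{Reduction to $2$-groups}

The results of this section hold for all groups. In substance they are due to Yoshida \cite{Yo}; we prove them in the form we need.

\begin{notadef}
The \emph{top component} of $B^\times(G)$ is
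\[T(G)=\{u\in B^\times(G)\mid u(H)=0\text{ unless }H\geq O^2(G)\}.\]
If a $2$-group $P$ acts on an abelian group $V$ of odd order, put
\[B^\times(P,V)=\{v\in B^\times(P)\mid v(R)=0\text{ whenever }C_V(R)\neq0\}.\]
\end{notadef}

Let $e_G\in\bZ_{(2)}B(G)$ be the Dress idempotent whose mark is $1$ at the subgroups containing $O^2(G)$ and $0$ elsewhere (see \cite{Yo2}). Then $1-e_G$ is a combination of the $[G/H]$ with $H\not\geq O^2(G)$, and $e_G$ restricts to zero on these subgroups. So $1-e_G\in I_G$, and $e_G$ is the projection of $B^\times(G)$ onto $T(G)$ along the sum of the images of $\Ind_H^G$, $H\not\geq O^2(G)$.

\begin{lemma}\label{top}
Let $Q=O^2(G)$, $P=G/Q$ and $V=Q/Q'$. Deflation is an isomorphism $T(G)\to B^\times(P,V)$. Its inverse is extension by zero.
\end{lemma}

\begin{proof}
The group $V$ has odd order. Let $Q\leq S\leq G$ and $R=S/Q$. The odd part of $S/S'$ is $V/[V,R]\cong C_V(R)$. So $C_V(R)\neq0$ if and only if $S$ has a normal subgroup of odd prime index. Such a subgroup does not contain $Q$, so $u(S)=0$ for $u\in T(G)$. Thus deflation maps $T(G)$ into $B^\times(P,V)$, and it is clearly injective.

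Conversely, extend $v\in B^\times(P,V)$ by zero to a function $u$. Yoshida's criterion at $H\geq Q$ holds because it holds for $v$. Let $H\not\geq Q$, $x\in N_G(H)$ and $S=\langle H,x\rangle$. If $S\geq Q$, then $O^2(S)=Q$, so the cyclic group $S/H$ is not a $2$-group, and $v(S/Q)=0$ by the first paragraph. Hence $u(S)=0=u(H)$ in all cases, and the criterion holds at $H$.
\end{proof}

From now on we identify $T(G)$ with $B^\times(P,V)$.

For a $2$-perfect subgroup $Q=O^2(Q)$ of $G$, put $W_Q=N_G(Q)/Q$ and $V_Q=Q/Q'$, and choose a Sylow $2$-subgroup $P_Q=S_Q/Q$ of $W_Q$. Call $v\in T(S_Q)=B^\times(P_Q,V_Q)$ \emph{stable} if it takes equal values on subgroups of $P_Q$ that are conjugate in $W_Q$. Let $T(S_Q)^{\mathrm{st}}$ be the space of stable elements.

\begin{prop}\label{decomposition}
The maps $\Ind_{S_Q}^G$ give an isomorphism $\bigoplus_QT(S_Q)^{\mathrm{st}}\to B^\times(G)$, where $Q$ runs over the $2$-perfect subgroups of $G$ up to conjugacy.
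\end{prop}

\begin{proof}
List representatives $Q_1,Q_2,\dots$ by increasing order. Let $F_i$ be the space of units that vanish at every $H$ with $O^2(H)$ conjugate to some $Q_j$, $j<i$. Fix $i$, write $Q=Q_i$, and drop the subscript $Q$. Restriction to $S$ maps $F_i$ into $T(S)^{\mathrm{st}}$. Its kernel is $F_{i+1}$, because every $H$ with $O^2(H)=Q$ is conjugate into $S$.

Let $v\in T(S)^{\mathrm{st}}$. A term $v(H^x\cap S)$ of $\Ind_S^Gv(H)$ vanishes unless $Q\leq O^2(H)^x$. So $\Ind_S^Gv\in F_i$. If $Q\leq H\leq S$, only elements $x\in N_G(Q)$ contribute. With $R=H/Q$, stability gives
\[\Ind_S^Gv(H)=\sum_{x\in[R\backslash W/P]}v(R\cap{}^xP)=([W/P]\cdot v)(R).\]
The ring $kB(P)$ is local and the $P$-set $W/P$ has odd cardinality, so it is invertible in $kB(P)$. Hence $\Res_S^G\Ind_S^G$ is an injective, and therefore bijective, endomorphism of $T(S)^{\mathrm{st}}$. Thus $\Ind_S^G$ induces an isomorphism $T(S)^{\mathrm{st}}\to F_i/F_{i+1}$.
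\end{proof}

\section{A basis of the unit group}

Let a $2$-group $P$ act on an abelian group $V$ of odd order, with $P'$ acting trivially. Let $\K$ be the set of the subgroups $C_P(N)$, where $N$ is a composition factor of the $P$-module $V$. For $D\in\K$ the quotient $P/D$ is cyclic, so every $\psi\in\Irr(P)$ has multiplicity-free restriction $\psi_D$.

\begin{defn}
Let $D\in\K$. A class $[\psi]\in\Omega(P)$ is \emph{visible on $D$} if no two constituents of $\psi_D$ are Galois conjugate. A \emph{$D$-partner} of a visible class $[\psi]$ is a class $[\psi']\neq[\psi]$ in $\Omega(P)$ with $\psi'_D=\psi_D$.

The graph $\G(P,V)$ has vertex set $\Omega(P)$. For each $D\in\K$ and each class visible on $D$, we join the class to its $D$-partner if it has one, and we \emph{mark} it otherwise. A connected component $C$ is \emph{free} if it has no marked vertex. We put $\Phi_C=\sum_{[\psi]\in C}\beta_\psi$.
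\end{defn}

There is at most one $D$-partner. Indeed, the irreducible characters with restriction $\psi_D$ are the $\psi\lambda$ with $\lambda$ in the cyclic group $\Irr(P/D)$. Such a character is real only if $\psi\lambda^2=\psi$, and this leaves at most two of them.

\begin{prop}\label{graph}
The $\Phi_C$, for $C$ a free component of $\G(P,V)$, form a basis of $B^\times(P,V)$.
\end{prop}

\begin{proof}
By coprime action, $C_V(R)\neq0$ if and only if $C_N(R)\neq0$ for some composition factor $N$. As $P$ acts through an abelian group, $C_N(R)$ is a submodule, so this means $R\leq C_P(N)$. Hence $B^\times(P,V)=\bigcap_{D\in\K}\ker\Res^P_D$.

Fix $D\in\K$ and $[\psi]\in\Omega(P)$. The constituents of $\psi_D$ form a $P$-orbit. So every Galois class that meets them contains the same number of them, and this number is a power of $2$. If $[\psi]$ is not visible, the number is even, and $\Res_D^P\beta_\psi=0$.

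Suppose $[\psi]$ is visible. The complex conjugate of a constituent is again a constituent, so all constituents are real. They occur once in an orthogonal character, so they are orthogonal. Thus $\Res^P_D\beta_\psi$ is the sum of the basis elements in one $P$-orbit of $\Omega(D)$. By Clifford theory, two distinct visible classes give the same orbit exactly when they are partners.

It follows that $\sum a_{[\psi]}\beta_\psi$ restricts to zero on $D$ if and only if its coefficients agree on $D$-partners and vanish on the visible classes without a partner. Now let $D$ vary.
\end{proof}

\begin{theorem}\label{basis}
Let $G\in\N$. For each $2$-perfect subgroup $Q$ of $G$, up to conjugacy, the graph $\G(P_Q,V_Q)$ is defined. Let $\mathcal{O}$ run over the orbits of $N_{W_Q}(P_Q)$ on its free components. Then the elements
\[\Ind_{S_Q}^G\Big(\sum_{C\in\mathcal{O}}\Phi_C\Big)\]
form a basis of $B^\times(G)$. In particular, the rank of $B^\times(G)$ is the number of pairs $(Q,\mathcal{O})$.

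The same holds for any group $G$ such that, for every $Q$,
\begin{enumerate}
\item[(a)] $P_Q'$ acts trivially on $V_Q$, and
\item[(b)] subgroups of $P_Q$ that are conjugate in $W_Q$ are conjugate in $N_{W_Q}(P_Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a) and (b). By (b), the stable elements of $T(S_Q)$ are the fixed points of $N_{W_Q}(P_Q)$. This group acts on $P_Q$ and $V_Q$, so it permutes the basis of Proposition~\ref{graph}. The orbit sums are therefore a basis of $T(S_Q)^{\mathrm{st}}$, and Proposition~\ref{decomposition} applies.

It remains to check (a) and (b) for $G\in\N$. Let $H\in\N$, let $H_0\unlhd H$ have odd index and nilpotent commutator subgroup, and let $P$ be a Sylow $2$-subgroup of $H$. Then $P'\leq O_2(H_0')$, which centralizes every normal subgroup of $H$ of odd order. Taking $H=S_Q/Q'$ gives (a).

Now put $O=O_{2'}(H_0')$. The commutator subgroup of $H_0/O$ is a $2$-group, so $OP\unlhd H$, and $H=ON_H(P)$ by the Frattini argument. Suppose $R$ and $R^{on}$ lie in $P$, with $o\in O$ and $n\in N_H(P)$. Then $R^o\leq P$, so $[R,o]\leq O\cap P=1$ and $R^{on}=R^n$. Taking $H=W_Q$ gives (b).
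\end{proof}

By Burnside's fusion theorem, (a) and (b) also hold when the Sylow $2$-subgroups of $G$ are abelian, the case considered in \cite{Yo}.

\begin{rmk}\label{limit}
Proposition~\ref{graph} fails without the hypothesis on $P'$. For $G=\bF_3^2\rtimes Q_8$, the space $T(G)$ is defined by $u(1)=0$. It consists of the sums of an even number of the four basis elements of $B^\times(Q_8)$, so it has no basis of sums with disjoint supports. For a general group, Theorem~\ref{twoGroups} and Proposition~\ref{decomposition} still give a system of linear equations for $B^\times(G)$, but we have no closed solution of it.
\end{rmk}

\section{Maps between top components}

\begin{notadef}
A group $G=V\rtimes P$ is \emph{basic} if $P$ is a $2$-group, $V$ is abelian of odd squarefree exponent, and $P'$ centralizes $V$. Then $V$ is a semisimple $P$-module and $T(G)=B^\times(P,V)$. We write $r_p(V)$ for the $p$-rank of $V$. Let $\Pi_p$ be the Sylow $2$-subgroup of $\bF_p^\times$, and let $H_p=\bF_p\rtimes\Pi_p$.

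A submodule $N\leq V$ is \emph{admissible} if the following hold:
\begin{itemize}
\item $N=\bigoplus_{p\in J}N_p$ for a set $J$ of primes, possibly empty, with $|N_p|=p$;
\item for each $p\in J$, the rank $r_p(V)$ is odd and the action $\chi_p:P\to\Pi_p$ on $N_p$ is surjective.
\end{itemize}
We then let $\varepsilon_p$ be the sign character $\chi_p^{(p-1)/2}$, and put $\mu_N=\prod_{p\in J}(1+\varepsilon_p)$.
\end{notadef}

The following facts are immediate from the formulas in Section 2. For $P_1\leq P$, restriction and induction between $G$ and $VP_1$ commute with the idempotents $e$. On top components they are restriction and induction between $P$ and $P_1$. For $M\unlhd G$, deflation maps $T(G)$ into $T(G/M)$, and there it is deflation by $P\cap M$. If $M$ is a $2$-group, inflation maps $T(G/M)$ into $T(G)$, and there it is $\Inf_{P/M}^P$. The remaining operation is inflation along a submodule of $V$.

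\begin{lemma}\label{inflation}
Let $G=V\rtimes P$ be basic, $N\leq V$ a submodule, and $v\in T(G/N)=B^\times(P,V/N)$. Then $e_G\Inf_{G/N}^Gv$ equals $\mu_Nv$ if $N$ is admissible, and is zero otherwise.
\end{lemma}

\begin{proof}
We have $e_G\Inf_{G/N}^G=e_G\Inf_{G/N}^Ge_{G/N}$, because the inflation of an element induced from a subgroup not containing $V/N$ is killed by $e_G$. So we may pass along a composition series of $N$ and assume that $N$ is simple. (If two composition factors have order $p$, the $p$-rank is even at one of the corresponding steps, unless a factor of larger $p$-power order also occurs. In either case the composite is zero by the simple case.) Let $|N|=p^d$ and $a=r_p(V/N)$.

Let $\mu'\in\bZ_{(2)}B(G/N)$ be the deflation of $e_G$ in the Burnside functor, given by taking $N$-orbits. By the Frobenius identity, $\Def^G_{G/N}(e_G\Inf_{G/N}^G v)=\mu'\cdot v$. Hence $e_G\Inf_{G/N}^G v=\mu\cdot v$ in $B^\times(P)$, where $\mu\in\bZ_{(2)}B(P)$ is the element of $V/N$-fixed points of $\mu'$. The mark of $\mu$ at $R$ is Bouc's constant $m_{VR,N}$ \cite[Theorem 5.2.4]{B1}.

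These constants are multiplicative along normal series. For an abelian minimal normal subgroup $M$ of $S$ with $n$ complements, $m_{S,M}=1-n/|M|$ \cite[Propositions 5.3.1 and 5.6.4]{B1}. A simple $R$-submodule $M$ of $V$ has $|\Hom_R(V/M,M)|\cdot|M:C_M(R)|$ complements in $VR$. So, for an $R$-composition series $0=M_0<\dots<M_s=N$,
\begin{equation}\label{mformula}
m_{VR,N}=\prod_{i=1}^s\Big(1-\frac{|\Hom_R(V/M_i,M_i/M_{i-1})|}{|C_{M_i/M_{i-1}}(R)|}\Big).
\end{equation}

Write $V=N_0\oplus\dots\oplus N_n$ with $N_j$ simple and $N_0=N$. The groups $A_j=P/C_P(N_j)$ are cyclic, and $A=A_0\times\dots\times A_n$ acts on $V$. By \eqref{mformula}, $\mu$ is the pullback along $P\to A$ of the corresponding element $\mu_A$ for $V\rtimes A$. Write the character of $\mu_A$ as $\sum c(\lambda_0,\lambda')\lambda_0\lambda'$, with $\lambda_0\in\Irr(A_0)$ and $\lambda'\in\Irr(A_1\times\dots\times A_n)$.

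By \eqref{fixed}, every sign character $\lambda'$ fixes $v$. For real $\lambda_0$ we have $c(\lambda_0,\lambda')=c(\lambda_0,\overline{\lambda'})$. So \eqref{signs} gives
\[\mu\cdot v=\sum_{\lambda_0^2=1}\Big(\sum_{\lambda'}c(\lambda_0,\lambda')\Big)\lambda_0v .\]
The inner sum is the multiplicity of $\lambda_0$ in the restriction to $A_0$ of the character of $\mu_A$. An element $g\neq1$ of $A_0$ has no nonzero fixed point on $N$ and acts trivially on $V/N$. So the last factor of \eqref{mformula} vanishes for $R=\langle g\rangle$. Hence the inner sum equals
\[c=\frac{m_{V,N}}{|A_0|}=\frac1{|A_0|}\prod_{j=0}^{d-1}(1-p^{a+j-1})\]
for every $\lambda_0$.

Now $|A_0|$ divides $p^d-1$, and one of the exponents $a+j-1$ is a multiple of $d$. If $d\geq2$ there is a further even factor, so $c$ is even. If $d=1$, then $c=(1-p^{a-1})/|A_0|$. This is odd exactly when $a$ is even and $|A_0|=|\Pi_p|$, that is, when $N$ is admissible. In that case $\mu\cdot v=(1+\varepsilon_p)v$.
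\end{proof}

\begin{defn}
Let $G=V\rtimes P$ and $\tilde G=\tilde V\rtimes\tilde P$ be basic. A \emph{link} from $\tilde G$ to $G$ is a triple $(L,N,\tilde N)$ such that:
\begin{itemize}
\item $L\leq P\times\tilde P$, with projections $P_1$ and $P_2$;
\item $N\leq V$ is an admissible submodule for $V\rtimes P_1$, and $\tilde N\leq\tilde V$ is a $P_2$-submodule;
\item $V/N\cong\tilde V/\tilde N$ as $L$-modules.
\end{itemize}
Regarding $[L]$ as a $(P_1,P_2)$-biset, we define the \emph{operator} of the link to be
\[\Theta=\Ind_{P_1}^P\circ\,\mu_N\circ[L]\circ\Res^{\tilde P}_{P_2}.\]
A subgroup $L\leq P\times\tilde P$ is \emph{compatible} if $V\cong\tilde V$ as $L$-modules.
\end{defn}

\begin{prop}\label{links}
The maps $e_G\phi:T(\tilde G)\to T(G)$, for $\phi\in kB(G,\tilde G)$, are the linear combinations of the operators of links. If $\tilde G=G$ and $\phi\in I_G$, we may omit the links for which $N=0$ and $L$ is the graph of an automorphism of $P$.
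\end{prop}

\begin{proof}
Let $\phi=[\cL]$ with $\cL\leq G\times\tilde G$. After conjugation, $\cL=Y\rtimes L$ with $Y\leq V\times\tilde V$ and $L\leq P\times\tilde P$. The map $e_G\phi$ vanishes on $T(\tilde G)$ unless $Y$ projects onto both $V$ and $\tilde V$. In that case $Y$ is the graph of an $L$-isomorphism $\tilde V/\tilde N\to V/N$, where $N=k_1(Y)$ and $\tilde N=k_2(Y)$.

Factor $[\cL]$ into elementary bisets. Inflate first along the $2$-group $k_1(L)$ and then along $N$. By Lemma~\ref{inflation} and the facts preceding it, $e_G\phi$ is the operator of $(L,N,\tilde N)$ if $N$ is admissible for $V\rtimes P_1$, and is zero otherwise. Every link arises in this way. Finally, if $\tilde G=G$, $N=0$ and $L$ is the graph of an automorphism, then so is $\cL$.
\end{proof}

\begin{prop}\label{compatible}
Suppose $|V|=|\tilde V|$, and let $\Theta$ be the operator of a link $(L,N,\tilde N)$. On $T(\tilde G)$, either $\Theta=0$, or $\Theta$ is the action of the $(P,\tilde P)$-biset $[L_0]$ for a compatible subgroup $L_0\leq L$, with $L_0=L$ if $N=0$.

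Moreover, suppose that in the second case $\tilde G=G$, $N\neq0$, and $L_0$ is the graph of an automorphism of $P$. Then $G$ has a direct factor $H_p$ with $r_p(V)$ odd.
\end{prop}

\begin{proof}
We have $|\tilde N|=|N|$, so $\tilde N=\bigoplus_{p\in J}\tilde N_p$ with $|\tilde N_p|=p$. Let $\tilde\chi_p:P_2\to\Pi_p$ be the action on $\tilde N_p$, and $\tilde\varepsilon_p=\tilde\chi_p^{(p-1)/2}$. Define
\[\lambda:L\to\Pi=\prod_{p\in J}\Pi_p,\qquad(x,y)\mapsto\big(\chi_p(x)\tilde\chi_p(y)^{-1}\big)_p,\]
and let $L_0=\ker\lambda$. Then $N\cong\tilde N$ and $V/N\cong\tilde V/\tilde N$ as $L_0$-modules, so $L_0$ is compatible.

Let $u=\beta_\rho\in T(\tilde G)$ with $\rho$ real. By \eqref{fixed}, each $\tilde\varepsilon_p$ fixes $\Res^{\tilde P}_{P_2}u$. Write $\varepsilon_I=\prod_{p\in I}\varepsilon_p$, and similarly $\tilde\varepsilon_I$. Then
\[\Theta u=\sum_{I\subseteq J}\Ind_{P_1}^P\,\varepsilon_I\,[L]\,\tilde\varepsilon_I\,\Res_{P_2}^{\tilde P}u .\]
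For a virtual character $\xi$ of $P\times\tilde P$, let $(\xi*\rho)(x)=|\tilde P|^{-1}\sum_y\xi(x,y)\rho(y)$. A biset acts on characters in this way through its permutation character. The sum above is $\beta_{\xi*\rho}$ for $\xi=\Ind_L^{P\times\tilde P}(\sigma\circ\lambda)$, where $\sigma$ is the sum of all sign characters of $\Pi$.

The regular character of $\Pi$ differs from $\sigma$ by a character $\eta+\bar\eta$. By \eqref{cancel} we may replace $\sigma$ by the regular character, whose pullback to $L$ is $|\Pi:\lambda(L)|\Ind_{L_0}^L1$. Thus $\Theta u=[L_0]u$ if $\lambda$ is onto, and $\Theta u=0$ otherwise.

For the last statement, $\lambda$ is onto and $P_1=P$. Let $C=k_1(L)\unlhd P$. As $L_0$ is a graph, $C\times1$ is a complement to $L_0$ in $L$. So $(\chi_p)_p$ maps $C$ isomorphically onto $\Pi$. Also $C$ acts trivially on $V/N$.

Fix $p\in J$ and let $C_0=C\cap\bigcap_{q\neq p}\ker\chi_q$. This is normal in $P$ and is mapped isomorphically onto $\Pi_p$ by $\chi_p$, so $P=C_0\times\ker\chi_p$. It acts trivially on $V/N_p$, hence on a $P$-complement $V_1$ of $N_p$. Therefore $G=(N_p\rtimes C_0)\times(V_1\rtimes\ker\chi_p)$. The rank $r_p(V)$ is odd because $N$ is admissible.
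\end{proof}

\section{Composition factors of $B^\times$}

\begin{defn}\label{reduced}
A group $G$ is \emph{reduced} if
\begin{enumerate}
\item[(R1)] $G=V\rtimes P$ is basic;
\item[(R2)] $G$ has no normal subgroup isomorphic to $C_2\times C_2$;
\item[(R3)] $G$ has no direct factor $C_2$, and no direct factor $H_p$ with $r_p(V)$ odd.
\end{enumerate}
\end{defn}

The treatment of (R2) below is Roquette's reduction, familiar from the theory of rational biset functors \cite{B1}.

\begin{prop}\label{nonreduced}
If $G\in\N$ is not reduced, then some element of $I_G$ acts as the identity on $B^\times(G)$.
\end{prop}

\begin{proof}
It suffices to find $\phi\in I_G$ with $e_G\phi u=u$ for all $u\in T(G)$, for then $1-e_G+e_G\phi e_G$ is such an element. So assume $T(G)\neq0$, and let $Q=O^2(G)$. For a normal subgroup $M$, write $\pi_M$ for deflation by $M$ followed by inflation.

By Lemma~\ref{top} and its proof, $G/G'$ is a $2$-group. By the odd order theorem, $G$ has no proper normal subgroup of odd index. Hence $G'$ is nilpotent. It contains the $2$-perfect group $Q$, which is therefore nilpotent of odd order. So $G=Q\rtimes P$, and $P'\leq O_2(G')$ centralizes $Q$.

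If $M$ is the Frattini subgroup of $Q$, then $HM\geq Q$ implies $H\geq Q$, so $\pi_Mu=u$ on $T(G)$. If $M\neq1$ we take $\phi=\pi_M$. If $M=1$, then $G$ is basic, with $V=Q$.

Suppose $E\cong C_2\times C_2$ is normal in $G$. If $E\leq Z(P)$, let $Z_1,Z_2,Z_3$ be its subgroups of order $2$. On the characters of $P$ we have
\[1=\pi_{Z_1}+\pi_{Z_2}+\pi_{Z_3}-2\pi_E.\]
Otherwise let $Z=E\cap Z(P)$ and $P_0=C_P(E)$, and let $Z_1\neq Z$ be a subgroup of order $2$ of $E$. By Clifford theory,
\[1=\pi_Z+\Ind_{P_0}^P(\pi_{Z_1}-\pi_E)\Res^P_{P_0}.\]
If instead $G$ has a direct factor $Z$ of order $2$, then $P=Z\times P_0$ and
\[1=\pi_Z+(1-\pi_Z)\Ind_{P_0}^P\Res_{P_0}^P(1-\pi_Z).\]
By Theorem~\ref{twoGroups} these identities hold on $B^\times(P)$. The normal subgroups in them centralize $V$. So, replacing $P$ and $P_0$ by $G$ and $VP_0$, each right-hand side gives a suitable $\phi$.

Finally, suppose $G=H_p\times G_1$ with $r_p(V)$ odd. Then $P=\Pi_p\times P_0$, and $N=O_p(H_p)$ is admissible. By Theorem~\ref{twoGroups}, an element $u\in T(G)$ has the form $u_0+\varepsilon_pu_1$, with $u_0$ and $u_1$ inflated from $P/\Pi_p$. Since $P_0$ centralizes $N$, we have $\Res^P_{P_0}u=0$, so $u_0=u_1$. By Lemma~\ref{inflation}, $e_G\pi_{H_p}u=(1+\varepsilon_p)u_0=u$.
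\end{proof}

Let $G=V\rtimes P$ be reduced, and let $K=O_2(G)=C_P(V)$. A normal subgroup of a $2$-group $P$ that contains no four-group normal in $P$ is cyclic, dihedral, semidihedral or generalized quaternion \cite[Lemma 1.4]{Be}. This applies to $K$, which is not itself a four-group. Hence the faithful irreducible characters of $K$ form a single Galois class.

If $K\neq1$, it has a unique central subgroup $Z=\langle z\rangle$ of order $2$. A subgroup of $K$ not containing $Z$ has order at most $2$. If $K_0\leq K$ has order $2$ and $K_0\neq Z$, then $C_K(K_0)=K_0Z$.

\begin{notadef}
For $G$ reduced, let $\Lambda$ be the set of irreducible characters of $P$ that are faithful on $K$. Let $\E(G)$ be the set of free components of $\G(P,V)$ whose vertices consist of characters in $\Lambda$. The group $\Out(G)$ acts on $\E(G)$.

Put $f=1-\Inf_{G/Z}^G\Def^G_{G/Z}$ if $K\neq1$, and $f=1$ if $K=1$. Put $\iota_G=fe_G$ and $M(G)=\iota_GB^\times(G)$.
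\end{notadef}

The idempotent $f$ preserves the image and the kernel of $e_G$ on $B^\times(G)$, so $\iota_G$ acts as an idempotent. It commutes with $\Out(G)$, and $1-\iota_G\in I_G$. On the characters of $P$, the corresponding operator $f$ is the projection onto $\bZ\Lambda$. Adjacent vertices of $\G(P,V)$ have the same restriction to $K$, up to Galois conjugacy. So by Proposition~\ref{graph}, $M(G)$ is the permutation module $k\E(G)$, with basis $\{\Phi_C\mid C\in\E(G)\}$.

Let $X=\Irr(P/K)$. Let $\Gamma$ be the group of permutations of $\Lambda$ generated by multiplication by $X$ and by Galois conjugation. It is a $2$-group. As $P/K$ is abelian, $X$ is transitive on the irreducible characters of $P$ lying over a given irreducible character of $K$. Hence $\Gamma$ is transitive on $\Lambda$. Let $\mathfrak a$ be the augmentation ideal of $k\Gamma$, which is nilpotent.

\begin{lemma}\label{nilpotent}
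Let $G$ be reduced. Let $L\leq P\times P$ be compatible, and not the graph of an automorphism. Then $\tau=f[L]$ maps $\mathfrak a^jk\Lambda$ into $\mathfrak a^{j+1}k\Lambda$ for every $j\geq0$.
\end{lemma}

\begin{proof}
Put $P_i=p_i(L)$ and $K_i=k_i(L)$. For $(x,y)\in L$, compatibility gives $x\in K$ if and only if $y\in K$. So $K_i\leq K$, and $L$ induces an isomorphism $P_2K/K\to P_1K/K$. Given $\lambda\in X$, choose $\lambda'\in X$ with $\lambda'(x)=\lambda(y)$ for all $(x,y)\in L$. Then $\tau(\lambda\psi)=\lambda'\tau(\psi)$. Also $\tau$ commutes with Galois conjugation. So for each $\gamma\in\Gamma$ there is $\gamma'\in\Gamma$ with $\tau\gamma=\gamma'\tau$ on $\bZ\Lambda$.

It is therefore enough to treat $j=0$. By transitivity, each $\tau\psi$ with $\psi\in\Lambda$ is a sum of the same number $d$ of elements of $\Lambda$, and we must show that $d$ is even. Apply $\tau$ to $\sum_{\psi\in\Lambda}\psi(1)\psi$, which is the character of $f\bC P$. This gives
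\[d=\dim\big(f\,\bC[(P\times P)/L]\,f\big)/\dim (f\bC P),\]
where $f$ now denotes the idempotent $(1-z)/2$, or $1$ if $K=1$.

If $K=1$, then $|L|=|P_1|=|P_2|<|P|$, and $d=|P|/|L|$ is even. Let $K\neq1$. If $z$ lies in $K_1$ or $K_2$, then $d=0$. So assume it does not; then $|K_i|\leq2$. Put $\delta=|L\cap(Z\times Z)|$. It is $2$ if $(z,z)\in L$, and $1$ otherwise. As $Z\times Z$ is central, the numerator above is $\delta|P|^2/(4|L|)$. Since $|L|=|P_1||K_2|=|P_2||K_1|$,
\begin{equation}\label{dformula}
d=\frac{\delta\,|P:P_1|}{2|K_2|}=\frac{\delta\,|P:P_2|}{2|K_1|}.
\end{equation}
This is a power of $2$, so we need only show $d\geq2$.

Let $P_0$ be a maximal subgroup of $P$. It contains $z$, since otherwise $Z$ would be a direct factor of $G$. Moreover $z$ is the only involution of $K\cap Z(P_0)$, since otherwise this abelian normal subgroup of $P$ would contain a four-group normal in $G$. In particular, $|P:C_P(t)|\geq4$ for every involution $t\neq z$ of $K$. So $|K_i|=2$ implies $|P:P_i|\geq4$. There are three cases.

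\emph{Exactly one $K_i$ has order $2$.} Then $d\geq2$ by \eqref{dformula}.

\emph{$K_1=K_2=1$.} Then $L$ is the graph of an isomorphism $P_2\to P_1$ between proper subgroups. If their index is at least $4$, then $d\geq2$. If it is $2$, the isomorphism maps $K\cap Z(P_2)$ onto $K\cap Z(P_1)$, so it fixes $z$. Then $\delta=2$ and $d=2$.

\emph{$|K_1|=|K_2|=2$.} Then $P_1$ and $P_2$ have the same index. If it is at least $8$, then $d\geq2$. If it is $4$, then $P_i=C_P(K_i)$, so $P_i\cap K=K_iZ$. The isomorphism $P_2/K_2\to P_1/K_1$ then maps $zK_2$ to $zK_1$. Again $\delta=2$ and $d=2$.
\end{proof}

\begin{theorem}\label{compFactors}
Let $G\in\N$ and let $U$ be a simple $k\Out(G)$-module. Then
\[[B^\times:S_{G,U}]=\begin{cases}[k\E(G):U]&\text{if $G$ is reduced},\\ 0&\text{otherwise.}\end{cases}\]
In particular, $G$ is the minimal group of a composition factor of $B^\times$ if and only if $G$ is reduced and $\E(G)\neq\emptyset$.
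\end{theorem}

\begin{proof}
If $G$ is not reduced, then by Proposition~\ref{nonreduced} no composition factor of the $E_G$-module $B^\times(G)$ is killed by $I_G$.

Let $G$ be reduced. By Propositions~\ref{links} and~\ref{compatible} and by (R3), every element of $\iota_GI_G\iota_G$ acts on $M(G)$ as a linear combination of operators $f[L]$, with $L$ as in Lemma~\ref{nilpotent}. By that lemma, all sufficiently long products of these operators vanish on $k\Lambda$. They then vanish on $M(G)$, because $M(G)\subseteq\beta(k\Lambda)$ and $\beta$ commutes with bisets. Now apply Lemma~\ref{multLemma}, with $M(G)=k\E(G)$.
\end{proof}

\begin{cor}\label{multOne}
If $G$ is reduced and $P/K$ is elementary abelian, then $|\E(G)|\leq1$. Consequently, over the supersolvable groups whose order has no prime divisor congruent to $1$ modulo $4$, every composition factor of $B^\times$ has the form $S_{G,k}$ and occurs once.
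\end{cor}

\begin{proof}
The group $X$ is generated by the sign characters $\chi$ with kernel $D\in\K$. Let $\psi\in\Lambda$ be orthogonal. Then $\psi\chi$ is orthogonal. If $[\psi\chi]\neq[\psi]$, then $\psi_D$ is irreducible and the two classes are $D$-partners. As $\Gamma$ is transitive on $\Lambda$, all vertices contained in $\Lambda$ lie in one component. For a reduced group as in the second statement, $P/K$ embeds in a product of groups $\Pi_p$ of order $2$.
\end{proof}

\begin{rmk}
For a $2$-group $G$ we have $K=P=G$. The reduced groups with $\E(G)\neq\emptyset$ are then the trivial group and the dihedral groups of order at least $16$, in agreement with \cite{B2}.

Now let $G\in\C'$ be reduced, with $V\neq0$ and $\E(G)\neq\emptyset$. Then $K$ is cyclic of index $2$ in $P$, and $P/K$ inverts $V$. As $\Lambda$ contains an orthogonal character, $P$ is $C_2$, $C_2\times C_2$ or dihedral. The definition of a reduced group excludes $P=C_2\times C_2$, and it excludes $G=D_{2p}$ for $p\equiv3\pmod4$. We recover the list in \cite[Theorems 6.9 and 7.9]{Ba}.
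\end{rmk}

\section{Subfunctors of $B^\times$}

Let $\D$ be a replete subcategory with objects in $\N$. Consider families $(M'(G))_G$ of subspaces $M'(G)\subseteq M(G)=k\E(G)$, indexed by the reduced groups in $\D$. Call such a family \emph{closed} if $f\Theta M'(\tilde G)\subseteq M'(G)$ for the operator $\Theta$ of every link from $\tilde G$ to $G$.

\begin{theorem}\label{lattice}
The map $F\mapsto(F(G)\cap M(G))_G$ is an isomorphism from the lattice of subfunctors of $B^\times$ over $\D$ onto the lattice of closed families.
\end{theorem}

\begin{proof}
We have $F(G)\cap M(G)=\iota_GF(G)$, and this family is closed by Proposition~\ref{links}. Conversely, let $(M'(G))_G$ be closed, and let $F_0$ be the subfunctor it generates. The same proposition gives $\iota_GF_0(G)=M'(G)$ for all reduced $G$.

Let $F$ be any subfunctor with this family, so that $F_0\subseteq F$. Suppose $G$ has least order with $F(G)\neq F_0(G)$. Then $I_G$ kills $F(G)/F_0(G)$, so $G$ is reduced by Proposition~\ref{nonreduced}. Hence $\iota_G$ acts as the identity on this quotient, which contradicts $\iota_GF(G)=\iota_GF_0(G)$. So the map is a bijection. It and its inverse preserve inclusions.
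\end{proof}

If $|\E(G)|\leq1$ for all reduced $G\in\D$, a closed family is just a set of groups closed under a preorder, as in \cite[Theorem 7.2]{Ba}. The next examples show what else can happen. All groups in them are supersolvable and metabelian. We write $\bF_p(\chi)$ for $\bF_p$ with $P$ acting through $\chi$, fixing an embedding of the fourth roots of unity in $\bF_p^\times$ when $p\equiv1\pmod4$.

\begin{example}\label{big}
Let $d\geq1$ and $P=C_4\times C_2^d$. Let $\alpha$ be a faithful character of the first factor, let $\gamma_1,\dots,\gamma_d$ be a basis of $\Irr(C_2^d)$, and put $\gamma_0=1$. For distinct primes $p_0,\dots,p_d\equiv1\pmod4$, let
\[V=\bigoplus_{i=0}^d\bF_{p_i}(\alpha\gamma_i),\qquad G=V\rtimes P.\]
Here $K=1$. The characters $\alpha\gamma_i$ have the same square, so an element of $P$ acting with order $4$ on one summand acts with order $4$ on all. Thus $G$ has no direct factor $H_p$, and $G$ is reduced.

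The vertices of $\G(P,V)$ are the sign characters of $P$. For every $D\in\K$, the partner of $\varepsilon$ is $\varepsilon\alpha^2$. So $|\E(G)|=2^d$. Since $\Aut(V)$ is abelian and $P$ acts faithfully, $\Out(G)$ acts trivially on $P=G/V$. Therefore
\[[B^\times:S_{G,k}]=2^d.\]

For the same reason, the compatible subgroups of $P\times P$ are the subgroups of the diagonal. By Propositions~\ref{links} and~\ref{compatible}, $\iota_GE_G\iota_G$ acts on $M(G)$ through multiplication by $B(P)$, that is, by \eqref{signs}, through the sign characters. So $M(G)$ is the regular module of the group algebra $k[\Irr(C_2^d)]$.

Hence $F\mapsto\iota_GF(G)$ is a lattice homomorphism from the subfunctors of $B^\times$ onto the ideals of this algebra. The ideals between its radical and the square of its radical form the lattice of subspaces of $k^d$. For $d\geq2$, the lattice of subfunctors is therefore not distributive, and it cannot be a lattice of sets.
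\end{example}

\begin{example}\label{others}
(a) Keep $P$, with $d\geq2$, and take $V=\bigoplus_\gamma\bF_5(\alpha\gamma)$, where $\gamma$ runs over $\Irr(C_2^d)$. As before, $G$ is reduced and $\E(G)$ may be identified with $\Irr(C_2^d)$. Now $\mathrm{GL}_d(2)$ acts on $G$, and its elements of order $3$ act non-trivially on $\E(G)$. So $B^\times$ has a composition factor $S_{G,U}$ with $U$ non-trivial.

(b) Take $d=1$ and $V=\bF_5(\alpha)\oplus\bF_5(\alpha\gamma_1)\oplus\bF_3(\gamma_1)$. Then $G$ is reduced of order $600$, and $|\E(G)|=1$. So $S_{G,k}$ is a composition factor of $B^\times$. The space $T(G)$ is spanned by $(1+\gamma_1)(1+\alpha^2)\beta_1$. By Lemma~\ref{inflation}, this is $e_G\Inf_{G/C_3}^G\big((1+\alpha^2)\beta_1\big)$. So $B^\times(G)$ is generated from smaller groups, and $G$ is not residual in the sense of \cite{Ba}.
\end{example}

Barsotti shows that $B^\times$ has uncountably many subfunctors over any replete subcategory containing infinitely many members of one of certain families of generalized dihedral groups \cite[Corollary 7.4]{Ba}. Each of these families contains at most one $\{2,3\}$-group. So the following theorem gives a negative answer to \cite[Question 7.7]{Ba}.

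For $n\geq3$ let
\[P_n=\langle a\rangle\rtimes(\langle t\rangle\times\langle s\rangle),\qquad |a|=2^n,\quad t^2=s^2=1,\quad a^t=a^{-1},\quad a^s=a^{1+2^{n-1}}.\]
Let $G_n=C_3\rtimes P_n$, where the dihedral group $K_n=\langle a,t\rangle$ centralizes $C_3$ and $s$ inverts it.

\begin{theorem}\label{uncountable}
Over the replete subcategory consisting of the subquotients of the groups $G_n$, $n\geq3$, the functor $B^\times$ has uncountably many subfunctors.
\end{theorem}

\begin{proof}
The group $K_n=O_2(G_n)$ is dihedral of order at least $16$, and $s$ induces an outer automorphism of it. So $G_n$ is reduced.

Let $\theta_n$ be a faithful irreducible character of $K_n$, and let $\zeta_n$ be a primitive $2^n$-th root of unity. Then $\theta_n^s\neq\theta_n$, and $\theta_n^s$ is the image of $\theta_n$ under the Galois automorphism $\zeta_n\mapsto-\zeta_n$. So $\psi_n=\Ind_{K_n}^{P_n}\theta_n$ is irreducible and orthogonal, $\Lambda=[\psi_n]$, and this class is not visible on $K_n$. Hence $M(G_n)=k\beta_{\psi_n}$.

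We claim that for $m\neq n$, the map $\iota_{G_m}\phi$ vanishes on $M(G_n)$ for every $\phi\in kB(G_m,G_n)$. By Propositions~\ref{links} and~\ref{compatible}, it suffices to consider $f[L]$ with $L$ compatible. Then $L$ lies in the subgroup $\Delta=(K_m\times K_n)\langle(s,s)\rangle$ of $P_m\times P_n$. The coefficient of $\beta_{\psi_m}$ in $[L]\beta_{\psi_n}$ is
\[\sum_{\psi\in[\psi_m]}\langle(\psi\times\psi_n)_L,1\rangle\bmod2.\]
We show that each term is even. Write $\psi=\Ind_{K_m}^{P_m}\theta$. If $m<n$, use the Mackey decomposition
\[(\psi\times\psi_n)_\Delta=\Ind_{K_m\times K_n}^\Delta(\theta\times\theta_n)+\Ind_{K_m\times K_n}^\Delta(\theta\times\theta_n^s).\]
The automorphism $\zeta_n\mapsto-\zeta_n$ fixes $\theta$, so it exchanges the two summands. They therefore contain the trivial character of $L$ equally often. If $m>n$, the second summand is also induced from $\theta^s\times\theta_n$, and we use $\zeta_m\mapsto-\zeta_m$ instead. This proves the claim.

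For a set $I$ of integers $n\geq3$, let $F_I$ be the subfunctor generated by the $M(G_n)$ with $n\in I$. By the claim, $\iota_{G_m}F_I(G_m)\neq0$ if and only if $m\in I$. So the subfunctors $F_I$ are pairwise distinct.
\end{proof}

\end{document}
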